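\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathscr P}
\newcommand{\KK}{\mathscr K}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\title[Generic automorphisms and amalgamation in PAC fields]
{Generic automorphisms and amalgamation in PAC fields, and a counterexample to Kikyo's conjecture}
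\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the theory of a PAC field with an automorphism has no model companion unless the field is separably closed. There is no hypothesis on the characteristic, the degree of imperfection or the absolute Galois group. We then determine exactly which Frobenius fields of characteristic zero have a stationary independence relation over models, or amalgamation of automorphisms: they are those over which no finite Galois module has finite nonzero first cohomology. This condition is necessary for all PAC fields of characteristic zero. In particular, amalgamation of automorphisms fails for pseudofinite fields, which answers a question of Chatzidakis and Pillay. Finally, we show that the theory of infinite-dimensional symplectic spaces over a finite field with an automorphism has a model companion. This refutes the conjecture that instability rules out such a companion.
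\end{abstract}

\maketitle

\section{Introduction}

For a model complete theory $T$, let $T_\sigma$ be the theory of models of $T$ with an automorphism $\sigma$. It is inductive, so it has a model companion exactly when its existentially closed (e.c.) models form an elementary class.

An \emph{extension} of a pair $(M,\sigma)$ always means a pair $(N,\rho)$ with $M\preccurlyeq N$, $\rho\in\Aut(N)$ and $\rho|_M=\sigma$. A theory has the \emph{amalgamation property for automorphisms} (PAPA) if any two extensions of a pair $(M,\sigma)$ have copies over $M$ with a common extension.

Write $G(K)$ for the absolute Galois group of a field $K$. The \emph{spectrum} of $K$ is the class of finite continuous quotients of $G(K)$. A \emph{Frobenius field} is a PAC field $K$ such that $G(K)$ has the embedding property: given epimorphisms $G(K)\to Q$ and $P\to Q$ with $P$ in the spectrum, the first lifts to an epimorphism $G(K)\to P$.

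\subsection*{Previous results}
Kikyo conjectured that $T_\sigma$ has no model companion if $T$ is unstable \cite[Introduction]{Ki04}. This is known when $T$ lacks the independence property or has PAPA \cite{Ki00}, and when $T$ has the strict order property \cite{KS}. For algebraically closed and separably closed fields the model companion exists \cite{CH,Ch01}. For other PAC fields, the best results we know are the following two theorems of Beyarslan and Kowalski.

\begin{enumerate}
\item Let $K$ be a bounded PAC field of characteristic zero which contains all roots of unity and has a cyclic extension of prime degree. After naming suitable constants, there is no model companion \cite[Theorem~1.1]{BK1}.
\item Let $\DD$ be a Melnikov formation, and $\DD^\perp$ the class of finite groups with no nontrivial quotient in $\DD$. A Frobenius field of characteristic zero with spectrum $\DD^\perp$ has an invariant symmetric relation with existence and stationarity over models. Hence its theory has PAPA, and there is no model companion unless the field is algebraically closed \cite[Theorem~1.1]{BK2}.
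\end{enumerate}

A nonexistence statement for pseudofinite fields was announced in \cite[Section~3.11]{CP}; see \cite[Introduction]{BK1} for its status. Chatzidakis and Pillay asked whether the theory of pseudofinite fields has PAPA \cite[end of Section~3]{CP}. The question is repeated in \cite{KS} and \cite{BK1}.

\subsection*{New results}
Our first theorem settles the model companion problem for all PAC fields.

\begin{mainthm}\label{A}
Let $T$ be a model complete definitional expansion of a theory of fields, possibly with named constants. Let $(M,\sigma)\models T_\sigma$, where $M$ is PAC and not separably closed. If the difference field $(M,\sigma)$ is $\aleph_0$-saturated, then it is not an e.c.\ model of $T_\sigma$.

Consequently, if some model of $T$ is PAC and not separably closed, then $T_\sigma$ has no model companion.
\end{mainthm}

Together with \cite{CH,Ch01}, this shows that for the complete theory of a PAC field $K$ the model companion exists if and only if $K$ is separably closed.

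The second theorem replaces the Melnikov hypothesis of \cite{BK2} by a necessary and sufficient condition. Consider the following property of a field $K$.
\begin{equation}\tag{H}
\text{For every finite $G(K)$-module $V$, the group $H^1(K,V)$ is zero or infinite.}
\end{equation}
Let $\U$ be a monster model of $\Th(K)$. A relation $A\ind_MB$ on small models $M\preccurlyeq A,B\preccurlyeq\U$ is \emph{invariant} if it is preserved by $\Aut(\U)$. It has \emph{existence} if every $A$ has an elementary copy $A'$ over $M$ with $A'\ind_MB$. It has \emph{stationarity} if, whenever $A\ind_MB$, $A'\ind_MB$ and $f\colon A\to A'$ is an isomorphism over $M$, the map $f\cup\mathrm{id}_B$ is elementary. It is \emph{monotone} if $A\ind_MC$ and $M\preccurlyeq B\preccurlyeq C$ imply $A\ind_MB$.

\begin{mainthm}\label{B}
Let $K$ be a PAC field of characteristic zero.
\begin{enumerate}
\item If $K$ fails \textup{(H)}, then $\Th(K)$ fails PAPA, even after naming any set of parameters. This applies whenever $K$ is bounded and not algebraically closed, in particular when $K$ is pseudofinite.
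\item If $K$ is a Frobenius field, the following are equivalent:
\begin{enumerate}
\item[(a)] $K$ satisfies \textup{(H)};
\item[(b)] $\Th(K)$ has an invariant, symmetric, monotone relation with existence and stationarity;
\item[(c)] $\Th(K)$ has an invariant relation with existence and stationarity;
\item[(d)] $\Th(K)$ has PAPA;
\item[(e)] $\Th(K)$ has PAPA after naming some set of parameters.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Part (1) answers the question of Chatzidakis and Pillay negatively. Part (2) covers the fields of \cite{BK2} and many others, such as PAC fields whose Galois group is free pro-$p$ or free prosolvable of infinite rank (Example~\ref{examples}). The remaining assertions of \cite[Theorem~1.1]{BK2} also extend to this setting (Corollary~\ref{comparison}). We do not treat amalgamation in positive characteristic.

By Theorem~\ref{B}(1), Theorem~\ref{A} cannot be proved through PAPA. It does not follow from instability either, because Kikyo's conjecture is false.

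\begin{mainthm}\label{C}
Let $T$ be the theory of infinite-dimensional vector spaces over a fixed finite field with a nondegenerate alternating bilinear form. This is a complete unstable theory with quantifier elimination, and $T_\sigma$ has a model companion.
\end{mainthm}

\subsection*{Sources of the methods}
The comparison of $c$ with a limit of the iterates $\sigma^m(c)$ is due to Kikyo \cite{Ki00}. Generalized power series, ramification along an infinite orbit, and power cosets as obstructions are used in \cite{BK1}, partly following \cite{BH}. We replace the products of inertia elements in \cite{BK1} by a gluing argument which needs only projectivity (Lemma~\ref{orbit}). The idea of defining independence by prescribing the relative algebraic closure of a compositum is from \cite{BK2}. We replace the residuals used there by Sylow normalizers and the covering subgroups of Gasch\"utz and Schunck \cite[Chapter~III]{DH}.

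\section{Constructing extensions of PAC fields with an automorphism}

Subgroups of profinite groups are closed and homomorphisms are continuous. We use three standard facts.

\begin{itemize}
\item[(P1)] If $M$ is PAC, then $G(M)$ is projective \cite[Theorem~11.6.2]{FJ}. So every epimorphism of profinite groups onto $G(M)$ splits, and $H^2(M,V)=0$ for every finite module $V$.
\item[(P2)] A PAC field is existentially closed in each regular extension \cite[Proposition~11.3.5]{FJ}.
\item[(P3)] Let $N_1,N_2$ be PAC fields of the same degree of imperfection, both separable over a common subfield $L$. If some isomorphism $G(N_1)\to G(N_2)$ commutes with the restriction maps to $G(L)$, then $N_1\equiv_LN_2$ \cite[Theorem~20.3.3]{FJ}.
\end{itemize}

In this section $M$ is a PAC field, $X=(X_1,\dots,X_d)$ is a tuple of variables, and
\[
R=M[X],\qquad F=M(X),\qquad \Omega=F^{\sep}.
\]
A \emph{layer} is a Galois extension $\Omega'$ of $F$ with $M^{\sep}\subseteq\Omega'\subseteq\Omega$. A \emph{form} of $\Omega'$ is a field $F\subseteq L\subseteq\Omega'$ with $L\cap M^{\sep}=M$ and $LM^{\sep}=\Omega'$. Equivalently, the restriction map $\Gal(\Omega'/L)\to G(M)$ is bijective.

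\begin{lemma}\label{forms}
\begin{enumerate}
\item[(a)] If $\Omega'$ is a layer, $F\subseteq E\subseteq\Omega'$ and $E\cap M^{\sep}=M$, then $E$ is contained in a form of $\Omega'$.
\item[(b)] If $\Omega''\subseteq\Omega'$ are layers and $L$ is a form of $\Omega'$, then $L\cap\Omega''$ is the unique form of $\Omega''$ contained in $L$.
\item[(c)] If $L_1,L_2$ are forms of layers $\Omega_1,\Omega_2$ and contain a common form $L_0$ of $\Omega_1\cap\Omega_2$, then $L_1L_2\cap M^{\sep}=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\Gal(\Omega'/E)\to G(M)$ is onto. Take the fixed field of the image of a section.

(b) The image of $\Gal(\Omega'/L)$ in $\Gal(\Omega''/F)$ maps bijectively onto $G(M)$, and its fixed field is $L\cap\Omega''$. Two nested forms of the same layer are equal.

(c) Let $g\in G(M)$. Its lifts to $\Gal(\Omega_1/L_1)$ and $\Gal(\Omega_2/L_2)$ agree on $L_0M^{\sep}=\Omega_1\cap\Omega_2$. They therefore glue to an automorphism of $\Omega_1\Omega_2$ which extends $g$ and fixes $L_1L_2$ pointwise.
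\end{proof}

\begin{lemma}\label{realize}
Let $L$ be a form of $\Omega$, and let $\tau\in\Aut(L)$ extend $\sigma\in\Aut(M)$. In positive characteristic, assume that $\tau$ fixes each $X_j$. Then $(M,\sigma)$ has an extension $(N,\rho)$ such that $L\subseteq N$, $\rho|_L=\tau$, and $L$ is separably closed in $N$.
\end{lemma}

\begin{proof}
In characteristic zero put $L'=L$. In characteristic $p$, let $F'=M(X_1^{1/p^\infty},\dots,X_d^{1/p^\infty})$ and $L'=LF'$. Then $\tau$ extends to $L'$. The extension $L'/M$ is separable, since $L'/F'$ is separable algebraic and $F'$ is an increasing union of rational function fields over $M$. Also $L'=(L')^pF'=(L')^pM$. In either characteristic, $L'/M$ is regular and $(L')^{\sep}=L'\otimes_MM^{\sep}$.

By (P2) we may assume $L'\subseteq N$, where $N\succcurlyeq M$ is strongly $|L'|^+$-homogeneous. We claim that every $M$-embedding $f\colon L'\to N$ is a partial elementary map of $N$.

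First, $N/f(L')$ is separable. Indeed, in characteristic $p$, a $p$-basis of $M$ is $p$-independent in $N$ and generates $f(L')$ over $f(L')^p$. So it is a $p$-basis of $f(L')$ which stays $p$-independent in $N$.

Next, extend $f$ to an $M^{\sep}$-linear embedding $f^s\colon L'\otimes_MM^{\sep}\to N^{\sep}$. For $g\in G(N)$ we have
\[
g\circ f^s=f^s\circ(1\otimes g|_{M^{\sep}}).
\]
So the restriction map $G(N)\to G(L')$ defined by $f^s$ is onto and does not depend on $f$. Apply (P3) to the two extensions of $L'$ given by the inclusion and by $f$, with the identity map of $G(N)$. This proves the claim. Surjectivity also shows that $L$ is separably closed in $N$.

Extend $\sigma$ to $\sigma_1\in\Aut(N)$. By the claim, $\sigma_1^{-1}\tau$ is elementary on $L'$. Hence so is $\tau$, and it extends to some $\rho\in\Aut(N)$.
\end{proof}

By a \emph{prime} we mean a height one prime of $R$. For a set $S$ of primes, let $\Omega(S)$ be the maximal extension of $F$ in $\Omega$ unramified at all primes outside $S$. It is the fixed field of all inertia groups above those primes. So it is a layer, and
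\[
\Omega(S)\cap\Omega(S')=\Omega(S\cap S').
\]
Every finite extension of $F$ in $\Omega$ lies in $\Omega(S)$ for some finite $S$. If $\tau\in\Aut(\Omega)$ satisfies $\tau R=R$, then $\tau M=M$ and $\tau\Omega(S)=\Omega(\tau S)$, and $\tau$ takes forms to forms.

\begin{lemma}\label{orbit}
Let $\tau\in\Aut(\Omega)$ with $\tau R=R$. Suppose that the set of all primes is the disjoint union of a set $S$ and the sets $\tau^iW$, $i\in\Z$. Let $L_0$ be a form of $\Omega(S)$ with $\tau L_0=L_0$. Let $E$ be a field with
\[
L_0\subseteq E\subseteq\Omega(S\cup W),\qquad E\cap M^{\sep}=M.
\]
Then there is a form $L$ of $\Omega$ with $E\subseteq L$, $\tau L=L$ and $L\cap\Omega(S)=L_0$.
\end{lemma}

\begin{proof}
For $k\geq0$ put $\Omega_k=\Omega\bigl(S\cup\bigcup_{0\leq i<k}\tau^iW\bigr)$. Since $\tau S=S$, for $k\geq1$ we have
\[
\Omega_k\cap\tau\Omega_k=\tau\Omega_{k-1},\qquad \Omega_k\cdot\tau\Omega_k\subseteq\Omega_{k+1}.
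\]
We construct forms $L_k$ of $\Omega_k$ such that $L_{k-1}\cup\tau L_{k-1}\subseteq L_k$. By Lemma~\ref{forms}(a), choose $L_1\supseteq E$. Suppose $L_k$ is given, with $k\geq1$. Both $L_k$ and $\tau L_k$ contain $\tau L_{k-1}$, which is a form of $\Omega_k\cap\tau\Omega_k$. By Lemma~\ref{forms}(c) and (a), their compositum lies in a form $L_{k+1}$ of $\Omega_{k+1}$.

The fields $\tau^{-k}L_{2k}$ increase with $k$. Their union $L$ is a form of $\bigcup_k\tau^{-k}\Omega_{2k}=\Omega$. Each $\tau^iL_j$ lies in $\tau^{-k}L_{2k}$ for large $k$, so $L=\bigcup_{i,j}\tau^iL_j$ and $\tau L=L$. Finally, $L\cap\Omega(S)=L_0$ by Lemma~\ref{forms}(b).
\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $M$ be PAC and not separably closed. Fix $n\geq2$ such that $M$ has a separable extension of degree $n$. Call $c=(a,h)$ \emph{admissible} if $a\in M$ and $h\in M[Y]$ is monic and separable of degree $n$ with no root in $M$. We identify $h$ with its tuple of coefficients. Admissible pairs exist and form a definable set. Put
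\[
\varphi(x,c):\qquad \exists y\ (x-a)h(y)=1.
\]

Let $\delta_h(Z)$ be the discriminant of $h(Y)-Z$ with respect to $Y$. It has degree at most $n-1$, and $\delta_h(0)\neq0$. Therefore
\[
D_c(X)=(X-a)^n\,\delta_h\bigl(1/(X-a)\bigr)
\]
is a polynomial of degree $n$ divisible by $X-a$. Its roots are the elements $a+r$, where $r$ runs over a finite subset of $M^{\alg}$ depending only on $h$. The polynomial
\[
P_c(Y)=h(Y)-\frac1{X-a}\in M(X)[Y]
\]
is separable. At a prime not dividing $D_c$ it has integral coefficients and unit discriminant, so its splitting field is unramified there.

\begin{proposition}\label{separate}
Let $\sigma\in\Aut(M)$ and let $c,c'$ be admissible. Suppose that the polynomials $D_{c'}$ and $D_{\sigma^ic}$, $i\in\Z$, are pairwise coprime. Then some extension $(N,\rho)$ of $(M,\sigma)$ contains an element $x$ with $\rho(x)=x$ and $N\models\varphi(x,c)\wedge\neg\varphi(x,c')$.
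\end{proposition}

\begin{proof}
Write $c=(a,h)$ and $c'=(b,g)$. We use the previous section with $d=1$.

Let $M_1$ be the perfect closure of $M$. Embed $F=M(X)$ in the Hahn field $\mathbb H=M_1((t^{\Q}))$ by $X=t^{-1}$, and take $\Omega$ inside $\mathbb H^{\alg}$. The valued field $\mathbb H$ is maximal, with divisible value group and perfect residue field. So all its finite extensions are unramified, and restriction $G(\mathbb H)\to G(M)$ is bijective. It follows that $\mathbb H\cap\Omega$ is a form of $\Omega$.

Let $\sigma$ act on $\mathbb H$ coefficientwise. Extend this action to $\mathbb H^{\alg}$ and let $\tau$ be the restriction to $\Omega$. Then $\tau$ extends $\sigma$, fixes $X$, and preserves $\mathbb H\cap\Omega$.

Let $W$ be the set of primes dividing $D_c$. The sets $\tau^iW$ are pairwise disjoint. Let $S$ be the complement of their union. Then $L_0=\mathbb H\cap\Omega(S)$ is a $\tau$-invariant form of $\Omega(S)$.

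Let $y\in\Omega$ be a root of $P_c$, so $y\in\Omega(W)$. Since $(X-a)\notin S$, the $(X-a)$-adic valuation extends to $\Omega(S)$ with value group $\Z$. Every further extension gives $y$ the value $-1/n$. Thus $P_c$ is irreducible over $\Omega(S)$, and $E=L_0(y)$ is linearly disjoint from $\Omega(S)$ over $L_0$. In particular $E\cap M^{\sep}=M$.

Lemma~\ref{orbit} gives a $\tau$-invariant form $L$ of $\Omega$ with $y\in L$ and $L\cap\Omega(S)=L_0$. Take $(N,\rho)$ from Lemma~\ref{realize} and put $x=X$. Then $\rho(x)=x$, and $y$ witnesses $\varphi(x,c)$.

Suppose that $P_{c'}$ has a root $z\in N$. Since $L$ is separably closed in $N$, we have $z\in L$. All primes dividing $D_{c'}$ are in $S$, so $z\in L\cap\Omega(S)=L_0\subseteq\mathbb H$. In $\mathbb H$, the element $g(z)=1/(X-b)$ has positive value. So $z$ is integral and its residue is a root of $g$ in $M_1$. As $g$ is separable, this root lies in $M$, contrary to admissibility. Hence $N\models\neg\varphi(x,c')$.
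\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $(M,\sigma)$ is e.c.\ and $\aleph_0$-saturated. Since $T$ is model complete, every ring formula may be treated as existential. Choose $h$ such that $(0,h)$ is admissible.

We first find $c=(a,h)$ for which the $D_{\sigma^ic}$ are pairwise coprime. Let $\mathcal U$ be a nonprincipal ultrafilter on $M$, and write $\forall^{\mathcal U}$ for ``for $\mathcal U$-almost all''. Define a complete field type $q((x_i)_{i\in\Z})$ over $M$ as follows: for $i_1<\dots<i_k$,
\[
\theta(x_{i_1},\dots,x_{i_k})\in q\iff
\forall^{\mathcal U}u_1\cdots\forall^{\mathcal U}u_k\quad M\models\theta(\sigma^{i_1}u_1,\dots,\sigma^{i_k}u_k).
\]
If $(a_i)$ realizes $q$, then the $a_i$ are algebraically independent over $M$, and $\sigma\cup\{a_i\mapsto a_{i+1}\}$ is elementary. So some extension of $(M,\sigma)$ has $(a_i)$ as an orbit. For $i\neq0$, the polynomials $D_{(a_0,h)}$ and $D_{(a_i,\sigma^ih)}$ are coprime, because $a_i-a_0$ is transcendental over $M$. Coprimality is the nonvanishing of a resultant. By existential closedness and saturation, there is $c=(a,h)$ in $M$ with $D_c$ coprime to $D_{\sigma^ic}$ for all $i\neq0$. Applying powers of $\sigma$ gives pairwise coprimality.

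Now consider the following conditions on $c'$:
\begin{itemize}
\item $c'$ is admissible;
\item $D_{c'}$ is coprime to $D_{\sigma^ic}$, for each $i\in\Z$;
\item $\forall x\,\bigl(\sigma(x)=x\wedge\varphi(x,c)\to\varphi(x,c')\bigr)$.
\end{itemize}
Any finitely many of them are satisfied by $\sigma^mc$ for large $m$. By saturation, some $c'$ in $M$ satisfies all of them. By Proposition~\ref{separate} the last condition fails in an extension. This contradicts existential closedness.

For the second assertion, let $K\models T$ be PAC and not separably closed. If $T_\sigma$ had a model companion, then $(K,\mathrm{id})$ would extend to an $\aleph_0$-saturated model of it. This model would be e.c., and its field would be an elementary extension of $K$. We have just shown that this is impossible.
\end{proof}

\section{Failure of amalgamation: proof of Theorem~\ref{B}(1)}

The idea is easiest to see for a pseudofinite field. If $a$ is a nonsquare, the equation $\sigma(x)=ax+b$ has at most one solution, because automorphisms preserve squares. We shall arrange that it has a square solution in one extension and a nonsquare solution in another.

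\begin{lemma}\label{H1}
Let $K$ have characteristic zero.
\begin{enumerate}
\item[(a)] If $V$ is a finite $G(K)$-module, $H^1(K,V)$ is finite and $K\preccurlyeq N$, then $H^1(K,V)\to H^1(N,V)$ is bijective.
\item[(b)] If $K$ is bounded and not algebraically closed, then $K$ fails \textup{(H)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map is an inflation, since $G(N)\to G(K)$ is onto, so it is injective. Let $K'/K$ be a finite Galois extension such that $G(K')$ acts trivially on $V$. Any $m$ cocycles of $G(N)$ factor through a Galois extension of $N$ which contains $K'$ and has degree at most $|V|^m[K':K]$. Galois extensions of bounded degree, their automorphisms, and embeddings of $K'$ into them are coded by tuples of field elements. So the inequality $|H^1(N,V)|\geq m$ is expressed by a sentence with parameters in $K$. Hence the two groups have the same order.

(b) Let $Q\neq1$ be a finite quotient of $G(K)$ and $\ell$ a prime dividing $|Q|$. Let $V$ be the augmentation ideal of $\mathbb F_\ell[Q]$. The augmentation vanishes on $\mathbb F_\ell[Q]^Q$, so the long exact sequence gives $H^1(K,V)\neq0$. This group is finite, because cocycles factor through extensions of bounded degree.
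\end{proof}

Now let $K$ be PAC of characteristic zero, and let $V$ be a finite module with $H^1(K,V)$ finite and nonzero. By Lemma~\ref{H1}(a) we may replace $K$ by an elementary extension containing any given parameters. It therefore suffices to find a failure of amalgamation in which all automorphisms fix $K$ pointwise.

\subsection*{Step 1: an invariant character}
Let $\ell$ be the exponent of $V$. Choose a finite Galois extension $K'/K$ containing $\mu_\ell$ such that $G(K')$ acts trivially on $V$. For $N\succcurlyeq K$, let $N'$ be the field $K'\otimes_KN$. Embeddings and automorphisms over $K$ are extended $K'$-linearly to these fields.

The module $I=\mu_\ell(K'\otimes_KK^{\alg})$ is isomorphic to $(\Z/\ell)[\Gal(K'/K)]$. So $V$ is a quotient of some $I^r$, and $H^1(K,I)^r\to H^1(K,V)$ is onto by (P1). Fix a homomorphism $I\to V$ which is nonzero on $H^1(K,-)$. Kummer theory and Lemma~\ref{H1}(a) give homomorphisms
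\[
\chi_N\colon (N')^\times\longrightarrow (N')^\times/(N')^{\times\ell}\cong H^1(N,I)\longrightarrow H^1(N,V)\cong H^1(K,V).
\]
All these maps are natural in $N$. So $\chi_{N_2}\circ f=\chi_{N_1}$ for every $K$-embedding $f\colon N_1\to N_2$ between elementary extensions of $K$. We drop the subscript, and fix $a\in(K')^\times$ with $\chi(a)\neq0$. Then:
\begin{equation}\label{unique}
\begin{gathered}
\text{if $N\succcurlyeq K$, $\rho\in\Aut(N/K)$ and $b\in N'$,}\\
\text{the equation $\rho(x)=ax+b$ has at most one solution in $N'$.}
\end{gathered}
\end{equation}
Indeed, a nonzero difference $z$ of two solutions would satisfy $\chi(z)=\chi(\rho z)=\chi(a)+\chi(z)$.

Fix a basis $e_1,\dots,e_d$ of $K'/K$, and use it to identify $N'$ with $N^d$. Let $A\in\mathrm{GL}_d(K)$ be the matrix of multiplication by $a$.

\subsection*{Step 2: the base}
Expand $K$ by constants for its elements and by Skolem functions. In an elementary extension, choose an indiscernible sequence $(b_i)_{i\in\Q}$ of $d$-tuples whose coordinates are all algebraically independent over $K$. Let $M\succcurlyeq K$ be the Skolem hull of $\{b_i:i\in\Z\}$. Let $\sigma\in\Aut(M/K)$ be induced by $b_i\mapsto b_{i+1}$. For $k\in\Z$, let $M_k$ be the Skolem hull of $\{b_i:i\in\Z,\ i\neq k\}$.

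The coordinates of $b_k$ are algebraically independent over $M_k$. Otherwise a nonzero polynomial over $M_k$, with monomials $m_1,\dots,m_s$, vanishes at $b_k$. By indiscernibility it vanishes at $b_t$ for all rational $t\in(k-1,k+1)$. But for distinct $t_1,\dots,t_s$ the determinant $\det(m_i(b_{t_j}))$ is nonzero, by algebraic independence over $K$. This is a contradiction.

Use the notation of Section~2 for this $M$ and $d$. Extend $\sigma$ to an automorphism $\tau$ of $R$ by $\tau(X)=AX+b_0$, and then arbitrarily to $\Omega$.

\subsection*{Step 3: no prime is periodic under $\tau$}
Suppose that the prime $(f)$ is periodic. Choose $r\geq0$ such that the coefficients of $f$ lie in the Skolem hull of $b_{-r},\dots,b_r$. Choose a period $n>2r+1$. Then for some $\lambda\in M^\times$,
\[
f^{\sigma^n}\Bigl(A^nX+\sum_{i=0}^{n-1}A^{n-1-i}b_i\Bigr)=\lambda f(X).
\]
Put $k=r+1$. Both $f$ and $f^{\sigma^n}$ have coefficients in $M_k$. Comparing homogeneous parts of top degree gives $\lambda\in M_k$. Now set $X=0$. Since $f$ is nonconstant and $A$ is invertible, we get a nontrivial polynomial equation for $b_k$ over $M_k$. This contradicts Step~2.

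\subsection*{Step 4: two incompatible extensions}
For $g\in\Gal(K'/K)$ put $x^{(g)}=\sum_jg(e_j)X_j$. These linear forms are independent, and $G(M)$ permutes them transitively. So their product $\nu$ is irreducible in $R$. By Step~3, there is a set $W$ of primes containing $(\nu)$ whose translates $\tau^iW$ partition the set of all primes.

By purity of the branch locus and simple connectedness of affine space over an algebraically closed field of characteristic zero \cite{SGA1}, we have $\Omega(\varnothing)=M^{\alg}(X)$. So $F$ is a $\tau$-invariant form of $\Omega(\varnothing)$.

Let $u\in\{1,a\}$. The equation
\[
\sum_je_jX_j=u\Bigl(\sum_je_jY_j\Bigr)^{\ell}
\]
defines a morphism $\mathbb A^d\to\mathbb A^d$, $Y\mapsto X$, over $K$. Over $K'$, in the corresponding linear coordinates, it reads $x^{(g)}=g(u)(y^{(g)})^\ell$. It is therefore finite, and \'etale outside $\nu=0$. So $M(Y)$ embeds over $F$ as a subfield $E_u$ of $\Omega(W)$, and $E_u\cap M^{\alg}=M$.

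Apply Lemma~\ref{orbit} with $S=\varnothing$, $L_0=F$ and $E=E_u$, and then Lemma~\ref{realize}. We obtain an extension $(N_u,\rho_u)$ of $(M,\sigma)$ and an element $x_u\in(N_u')^\times$ with
\[
\rho_u(x_u)=ax_u+b_0,\qquad \chi(x_u)=\chi(u).
\]
In an amalgam of $(N_1,\rho_1)$ and $(N_a,\rho_a)$ over $(M,\sigma)$, the images of $x_1$ and $x_a$ would solve the same equation. They would be distinct, since $\chi(1)\neq\chi(a)$. This contradicts \eqref{unique}. With Lemma~\ref{H1}(b), Theorem~\ref{B}(1) is proved. \qed

\section{Stationary independence: proof of Theorem~\ref{B}(2)}

The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are trivial. The implication (c)$\Rightarrow$(d) holds in any complete theory \cite[Lemma~5.1]{BK2}, and (e)$\Rightarrow$(a) is part (1). It remains to prove (a)$\Rightarrow$(b).

Let $K$ be a Frobenius field of characteristic zero satisfying (H). Put $G=G(K)$ and let $\CC$ be the spectrum of $K$. The class $\CC$ is closed under quotients. A profinite group is \emph{pro-$\CC$} if all its finite quotients lie in $\CC$.

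\subsection*{A canonical conjugacy class}
A subgroup $H$ of a finite group $\Gamma$ is a \emph{covering subgroup} if $H\in\CC$ and
\[
H\leq U\leq\Gamma,\quad U_0\trianglelefteq U,\quad U/U_0\in\CC\qquad\Longrightarrow\qquad U=HU_0.
\]
It follows from the definition that $H$ is then a covering subgroup of every intermediate group, and that epimorphisms take covering subgroups to covering subgroups.

\begin{lemma}\label{cover}
If a finite group $\Gamma$ has a solvable normal subgroup $\Delta$ with $\Gamma/\Delta\in\CC$, then $\Gamma$ has covering subgroups, and they are all conjugate.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. If $\Gamma\in\CC$, then $\Gamma$ is the only covering subgroup. Otherwise $\Delta\neq1$. Let $V\leq\Delta$ be a minimal normal subgroup of $\Gamma$. It is abelian.

\emph{Case 1: $\Gamma/V\in\CC$.} Every proper subgroup $H$ with $HV=\Gamma$ is a complement of $V$ and is maximal in $\Gamma$. By projectivity, an epimorphism $G\to\Gamma/V$ lifts to a homomorphism $\alpha\colon G\to\Gamma$. Its image $H$ is proper, since $\Gamma\notin\CC$. So $\Gamma=V\rtimes H$. Regard $V$ as a $G$-module through $\alpha$.

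Each cocycle $z\colon G\to V$ gives a homomorphism $g\mapsto z(g)\alpha(g)$. Its image is again a complement of $V$, so $z$ is trivial on $\ker\alpha$. Thus $H^1(G,V)=H^1(H,V)$ is finite. By (H) it is zero. Hence all complements of $V$ are conjugate. Every covering subgroup of $\Gamma$ is proper and maps onto $\Gamma/V$, so it is a complement.

It remains to show that $H$ is a covering subgroup. If it is not, then by maximality there is $U_0\trianglelefteq\Gamma$ with $U_0\leq H$ and $\Gamma/U_0=V\rtimes(H/U_0)\in\CC$. By the embedding property, the map $G\to H/U_0$ induced by $\alpha$ lifts to an epimorphism $G\to V\rtimes(H/U_0)$. Its $V$-component is a cocycle. It is not a coboundary, since otherwise the image would be conjugate to $H/U_0$. This contradicts $H^1(G,V)=0$.

\emph{Case 2: $\Gamma/V\notin\CC$.} This is the classical reduction. By induction, $\Gamma/V$ has a covering subgroup $Y/V$, unique up to conjugacy. Here $Y\neq\Gamma$ and $Y/V\in\CC$. By induction again, $Y$ has a covering subgroup $H$, unique up to conjugacy.

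Let $H\leq U\leq\Gamma$ and $U/U_0\in\CC$. Then $Y=HV\leq UV$ and $UV/U_0V\in\CC$, so $UV=YU_0$. Hence $U=(U\cap Y)U_0$, and $(U\cap Y)/(U_0\cap Y)\cong U/U_0$ lies in $\CC$. Therefore $U\cap Y=H(U_0\cap Y)$, and $U=HU_0$. So $H$ is a covering subgroup of $\Gamma$.

Any covering subgroup of $\Gamma$ maps onto a conjugate of $Y/V$. After conjugation it is a covering subgroup of $Y$, so it is conjugate to $H$.
\end{proof}

\begin{proposition}\label{class}
To each profinite group $\Gamma$ with a normal subgroup $\Delta$ such that $\Gamma/\Delta$ is pro-$\CC$, one can assign a conjugacy class $\PP(\Gamma,\Delta)$ of subgroups of $\Gamma$ so that:
\begin{enumerate}
\item[(i)] each $H\in\PP(\Gamma,\Delta)$ is pro-$\CC$ and satisfies $H\Delta=\Gamma$;
\item[(ii)] every epimorphism $\pi\colon\Gamma\to\Gamma'$ maps $\PP(\Gamma,\Delta)$ onto $\PP(\Gamma',\pi\Delta)$.
\end{enumerate}
\end{proposition}

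\begin{proof}
First let $\Gamma$ be finite. List the prime numbers as $p_1<p_2<\cdots$. Start with $\Gamma_0=\Gamma$ and $\Delta_0=\Delta$. Choose a Sylow $p_i$-subgroup $S_i$ of $\Delta_{i-1}$, and put
\[
\Gamma_i=N_{\Gamma_{i-1}}(S_i),\qquad \Delta_i=N_{\Delta_{i-1}}(S_i)=\Delta\cap\Gamma_i.
\]
The sequence stabilizes at a pair $(\Gamma_*,\Delta_*)$, unique up to conjugacy by Sylow's theorem. The Frattini argument gives $\Gamma_i\Delta_{i-1}=\Gamma_{i-1}$, so $\Gamma_*\Delta=\Gamma$ and $\Gamma_*/\Delta_*\in\CC$. The group $\Delta_i$ has a normal Sylow $p_i$-subgroup, and so do its subgroups. Thus $\Delta_*$ is nilpotent.

Let $\PP(\Gamma,\Delta)$ be the $\Gamma$-conjugacy class of a covering subgroup of $\Gamma_*$. It is well defined by Lemma~\ref{cover}, and it satisfies (i).

For (ii), recall that an epimorphism of finite groups maps Sylow normalizers onto Sylow normalizers. So $\pi\Delta_i=N_{\pi\Delta_{i-1}}(\pi S_i)$. Since $\pi\Gamma_{i-1}=\pi\Gamma_i\cdot\pi\Delta_{i-1}$ and $\pi\Gamma_i$ normalizes $\pi S_i$, it follows that $\pi\Gamma_i=N_{\pi\Gamma_{i-1}}(\pi S_i)$. Thus $\pi$ takes our sequence to a sequence of the same kind for $(\Gamma',\pi\Delta)$. It also preserves covering subgroups. This proves (ii).

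For profinite $\Gamma$, let $\PP(\Gamma,\Delta)$ consist of the subgroups whose image lies in $\PP(\Gamma/U,\Delta U/U)$ for every open normal subgroup $U$. This is an inverse limit of nonempty finite transitive $\Gamma$-sets. By compactness it is nonempty and transitive. Properties (i) and (ii) can be checked in finite quotients.
\end{proof}

\subsection*{The relation}
Let $\KK$ be the class of Frobenius fields of characteristic zero with spectrum $\CC$. We use the following results of Cherlin, van den Dries and Macintyre \cite{CDM}; see \cite[Section~3]{BK2}.
\begin{itemize}
\item[(F1)] The class $\KK$ is elementary, and regular embeddings between its members are elementary.
\item[(F2)] An isomorphism between relatively algebraically closed subfields of a member of $\KK$ is a partial elementary map.
\end{itemize}

\begin{lemma}\label{frob}
A field $E$ of characteristic zero with $G(E)$ pro-$\CC$ has a regular extension in $\KK$.
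\end{lemma}

\begin{proof}
Suppose first that $E$ is countable. Then $G(E)$ is the inverse limit of a sequence of epimorphisms between members of $\CC$. Repeated use of the embedding property gives an epimorphism $G\to G(E)$. By the theorem of Lubotzky and van den Dries \cite[Theorem~23.1.1]{FJ}, every epimorphism from a projective group onto $G(E)$ is isomorphic to the restriction map of a regular PAC extension of $E$. In our case this extension lies in $\KK$.

In general, take the axioms of $\KK$, the diagram of $E$, and the sentences saying that polynomials without a root in $E$ have no root. Any finite part involves only a countable relatively algebraically closed subfield $E_0$ of $E$, and $G(E_0)$ is a quotient of $G(E)$. Compactness finishes the proof.
\end{proof}

\begin{lemma}\label{fibre}
If $M\preccurlyeq A,B\preccurlyeq\U$ and $A,B$ are linearly disjoint over $M$, then $\Gal(A^{\alg}B^{\alg}/AB)$ is pro-$\CC$.
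\end{lemma}

\begin{proof}
This group depends only on the extensions $A/M$ and $B/M$, since $AB\cong\Frac(A\otimes_MB)$. Replace $A$ by a copy whose type over $B$ is finitely satisfiable in $M$. This copy is still linearly disjoint from $B$ over $M$, because an $A$-linear relation among elements of $B$ yields an $M$-linear one.

We claim that $\U A^{\alg}\cap\U B^{\alg}=\U M^{\alg}$. Since $\U/A$ and $\U/B$ are regular, a finite extension of $\U$ inside the intersection has the form $\U[Y]/(f)\cong\U[Y]/(g)$, with monic $f\in A[Y]$ and $g\in B[Y]$. The existence of this isomorphism is a first-order condition on the coefficients. By finite satisfiability we may take $f\in M[Y]$, which proves the claim.

Let $\gamma\in\Gal(A^{\alg}B^{\alg}/AB)$. Its restrictions to $A^{\alg}$ and $B^{\alg}$ extend to $\U$-automorphisms of $\U A^{\alg}$ and $\U B^{\alg}$. These agree on the intersection, so they glue. Thus $\Gal(A^{\alg}B^{\alg}/AB)$ is a quotient of the pro-$\CC$ group $G(\U)$.
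\end{proof}

For a subfield $E$ of $\U$, put $E^*=E^{\alg}\cap\U$. Then $G(E^*)$ is the image of $G(\U)$ in $G(E)$. Define
\[
A\ind_MB\iff
\begin{cases}
A,B\text{ are linearly disjoint over }M,\text{ and}\\
G((AB)^*)\in\PP\bigl(G(AB),\,G(A^{\alg}B^{\alg})\bigr).
\end{cases}
\]
This makes sense by Lemma~\ref{fibre}. The relation is symmetric, and it is invariant by Proposition~\ref{class}(ii).

\emph{Existence.} Let $E=\Frac(A\otimes_MB)$, which is regular over $A$ and over $B$. Lemma~\ref{fibre} applies to a linearly disjoint copy of $A$ in $\U$, so we may choose $H\in\PP(G(E),G(A^{\alg}B^{\alg}))$. Let $E'$ be its fixed field. By Proposition~\ref{class}(i), $G(E')$ is pro-$\CC$ and $E'\cap A^{\alg}B^{\alg}=E$. So $E'$ is regular over $A$ and over $B$. By Lemma~\ref{frob}, it has a regular extension $N\in\KK$, which we may take small. By (F1), $A,B\preccurlyeq N$. Embed $N$ elementarily in $\U$ over $B$. The image $A'$ of $A$ satisfies $A'\ind_MB$.

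\emph{Stationarity.} Let $A\ind_MB$ and $A'\ind_MB$, and let $f\colon A\to A'$ be an isomorphism over $M$. By linear disjointness, $f\cup\mathrm{id}_B$ extends to an isomorphism $AB\to A'B$, and then to an isomorphism $\hat f$ of algebraic closures. It takes $A^{\alg}B^{\alg}$ to $(A')^{\alg}B^{\alg}$. By Proposition~\ref{class}(ii), the absolute Galois groups of $\hat f((AB)^*)$ and $(A'B)^*$ are conjugate in $G(A'B)$. After composing $\hat f$ with an element of $G(A'B)$, we have $\hat f((AB)^*)=(A'B)^*$. Now (F2) shows that $f\cup\mathrm{id}_B$ is elementary.

\emph{Monotonicity.} Let $A\ind_MC$ and $M\preccurlyeq B\preccurlyeq C$. The extensions $AC/AB$ and $A^{\alg}C^{\alg}/A^{\alg}B^{\alg}$ are regular, being free base changes of $C/B$ and $C^{\alg}/B^{\alg}$. So restriction $G(AC)\to G(AB)$ is onto, and it maps $G(A^{\alg}C^{\alg})$ onto $G(A^{\alg}B^{\alg})$. It also maps $G((AC)^*)$ onto $G((AB)^*)$. Proposition~\ref{class}(ii) gives $A\ind_MB$.

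This completes the proof of Theorem~\ref{B}. \qed

\begin{corollary}\label{comparison}
Let $K$ be a Frobenius field of characteristic zero which satisfies \textup{(H)} and is not algebraically closed. Then $K$ is unbounded, and $\Th(K)$ is $\mathrm{NSOP}_1$ and not simple. On triples of models, $\ind$ implies nonforking, which implies Kim-independence, which implies linear disjointness. All three implications are strict.
\end{corollary}

\begin{proof}
Unboundedness follows from Lemma~\ref{H1}(b). Unbounded PAC fields are not simple \cite[Theorem~3.9]{Ch99}, and Frobenius fields are $\mathrm{NSOP}_1$ (see \cite[Introduction]{Ch19}). Every invariant monotone relation with existence and stationarity implies nonforking \cite[Lemma~7.2]{BK2}, and nonforking always implies Kim-independence. In a field, Kim-independence of models $A,B$ over $M$ implies linear disjointness and
\begin{equation}\label{kim}
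(AB)^*\cap A^{\alg}B^{\alg}=AB
\end{equation}
\cite[Proposition~9.28]{KR}. The arguments for the first two strictness assertions in \cite[Theorem~7.7]{BK2} use only stationarity, $\mathrm{NSOP}_1$ and nonsimplicity, so they apply here.

For the third, unboundedness and compactness give $M\preccurlyeq A$ with $G(A)\to G(M)$ not injective. Let $B$ be a copy of $A$ over $M$, and put $E=\Frac(A\otimes_MB)$. The diagonal is a proper subgroup of
\[
\Gal(A^{\alg}B^{\alg}/E)\cong G(A)\times_{G(M)}G(A).
\]
By (P1) it lifts to a subgroup of $G(E)$ isomorphic to $G(A)$. The fixed field $E'$ of this lift is regular over $A$ and $B$, and $E'\cap A^{\alg}B^{\alg}\neq E$. Embed $E'$ in $\U$ as in the proof of existence. The images of $A$ and $B$ are linearly disjoint models which violate \eqref{kim}.
\end{proof}

\begin{example}\label{examples}
Let $K$ be any Frobenius field of characteristic zero, with spectrum $\CC$. It suffices to check (H) on simple modules. Indeed, if $H^1(K,V)$ is finite and nonzero, then the long exact sequence and (P1) give the same for some composition factor of $V$.

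Let $V$ be simple, of prime exponent $\ell$, and let $Q$ be the image of $G(K)$ in $\Aut(V)$. If $V^n\rtimes Q\in\CC$ for all $n$, the embedding property gives infinitely many cocycles, so $H^1(K,V)$ is infinite.

(a) Let $\CC=\DD^\perp$. If $Q\neq1$, then $V^n\rtimes Q$ has the same simple quotients as $Q$, so it lies in $\CC$. If $Q=1$, then either $\Z/\ell\in\DD$ and $H^1(K,V)=0$, or $V^n\in\CC$ for all $n$. So all the fields of \cite[Theorem~1.1]{BK2} satisfy (H).

(b) Let $\CC$ be closed under subgroups and extensions. If $\Z/\ell\in\CC$, then all $V^n\rtimes Q$ lie in $\CC$. Otherwise $\ell$ does not divide the order of $G(K)$, and $H^1(K,V)=0$. So (H) holds. This covers PAC fields whose Galois group is free pro-$p$ or free prosolvable of infinite rank. Their spectra are not of the form $\DD^\perp$, because $\Z/p\in\DD^\perp$ implies $A_5\wr\Z/p\in\DD^\perp$.
\end{example}

\section{Proof of Theorem~\ref{C}}

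Let $k$ be a finite field. The language $\mathcal L$ is that of $k$-vector spaces, with a binary predicate ``$\beta(x,y)=c$'' for each $c\in k$. It is classical that the theory $T$ of infinite-dimensional nondegenerate alternating spaces is complete and $\aleph_0$-categorical and eliminates quantifiers (see, for example, \cite{ChH}). Every alternating space, degenerate or not, embeds in a model of $T$. The values $\beta(x,v_i)$ at finitely many linearly independent vectors $v_i$ can be prescribed freely. So $T$ has the independence property and is unstable.

After introducing variables for subterms, every existential formula of $\mathcal L\cup\{\sigma\}$ takes the form $\exists x\,\theta(x,\sigma x,y)$. Here $x$ is an $n$-tuple and $\theta$ is a quantifier-free $\mathcal L$-formula.

\begin{proposition}\label{star}
For each such $\theta$ there is a formula $\theta^*(y)$ of $\mathcal L\cup\{\sigma\}$ with the following property. For all $(V,\sigma)\models T_\sigma$ and all tuples $a$ from $V$, we have $(V,\sigma)\models\theta^*(a)$ if and only if $\exists x\,\theta(x,\sigma x,a)$ holds in some extension of $(V,\sigma)$.
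\end{proposition}

Given this, the e.c.\ models of $T_\sigma$ are axiomatized by $T_\sigma$ and the sentences
\[
\forall y\,\bigl(\theta^*(y)\to\exists x\,\theta(x,\sigma x,y)\bigr),
\]
and Theorem~\ref{C} follows.

\begin{proof}[Proof of Proposition~\ref{star}]
The formula $\exists x\,\theta(x,\sigma x,a)$ holds in some extension if and only if:
\begin{itemize}
\item[$(\dagger)$] there are an alternating space $W\supseteq V$ and tuples $u,u'\in W^n$ such that $W\models\theta(u,u',a)$, and $\sigma\cup\{u\mapsto u'\}$ extends to an isomorphism of alternating spaces $V+\langle u\rangle\to V+\langle u'\rangle$.
\end{itemize}
Necessity is clear. For sufficiency, embed $W$ in a sufficiently homogeneous model of $T$. By quantifier elimination, the isomorphism extends to an automorphism. We now show that $(\dagger)$ is first-order.

\emph{Coding $u,u'$ over $V$.} Put $E=k^n\oplus k^n$. For $e\in E$, let $[e]\in W$ be the corresponding linear combination of $u,u'$. We obtain a subspace $E_0\leq E$, a linear map $j\colon E_0\to V$, an alternating form $\gamma$ on $E$, and a bilinear map $\lambda\colon E\times V\to k$, namely
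\[
E_0=\{e:[e]\in V\},\qquad je=[e],\qquad \gamma(e,f)=\beta([e],[f]),\qquad \lambda(e,v)=\beta([e],v).
\]
They satisfy
\begin{equation}\label{c1}
\lambda(e,v)=\beta(je,v),\qquad \lambda(f,je)=\gamma(f,e)\qquad(e\in E_0,\ f\in E,\ v\in V).
\end{equation}
Conversely, all data $(E_0,j,\gamma,\lambda)$ satisfying \eqref{c1} arise in this way. To see this, give $V\oplus E$ the alternating form
\[
\bigl((v,e),(w,f)\bigr)\longmapsto\beta(v,w)+\lambda(e,w)-\lambda(f,v)+\gamma(e,f).
\]
By \eqref{c1}, the subspace $\{(je,-e):e\in E_0\}$ lies in the radical. It meets $V$ trivially. Let $W$ be the quotient by this subspace.

\emph{The isomorphism condition.} For $s\in k^n$, write $s^0=(s,0)$ and $s^1=(0,s)$. The assignment $v+[s^0]\mapsto\sigma v+[s^1]$ is a well-defined isomorphism exactly when, for all $s,t\in k^n$ and $v\in V$,
\begin{gather}
s^0\in E_0\iff s^1\in E_0,\qquad js^1=\sigma(js^0)\text{ if }s^0\in E_0,\qquad \gamma(s^0,t^0)=\gamma(s^1,t^1),\label{c2}\\
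\lambda(s^1,\sigma v)=\lambda(s^0,v).\label{c3}
\end{gather}

\emph{The formula $\theta$.} Write $a=(a_1,\dots,a_m)$, and let $\mu_i$ be the linear functional on $E$ given by
\begin{equation}\label{c4}
\lambda(e,a_i)=\mu_i(e)\qquad(e\in E,\ 1\leq i\leq m).
\end{equation}
Every term in $u,u',a$ has the form $[e]+v$, with $v$ a linear combination of $a$. It vanishes if and only if $e\in E_0$ and $je+v=0$. The value of $\beta$ on two such terms is computed from $\gamma$, the $\mu_i$, and the values $\beta(a_i,a_{i'})$.

There are only finitely many choices of $(E_0,\gamma,\mu_1,\dots,\mu_m)$. Fix one, and regard $j$ as a finite tuple from $V$. Then the linearity of $j$, condition \eqref{c2}, and the truth of $\theta(u,u',a)$ are quantifier-free conditions on $(j,a)$ in $(V,\sigma)$. It remains to express the existence of $\lambda$ satisfying \eqref{c1}, \eqref{c3} and \eqref{c4}.

\emph{Eliminating $\lambda$.} Regard $\lambda$ as a linear functional on $E\otimes_kV=V^{2n}$. Since $E$ is finite, these conditions form a finite list of requirements of two kinds.
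\begin{itemize}
\item $\lambda(\Phi_r(v))=\psi_r(v)$ for all $v\in V$, with $\Phi_r\colon V\to V^{2n}$ and $\psi_r\colon V\to k$ linear. Either $\Phi_r(v)=e\otimes v$ and $\psi_r(v)=\beta(je,v)$, or $\Phi_r(v)=s^1\otimes\sigma v-s^0\otimes v$ and $\psi_r=0$.
\item $\lambda(w_q)=c_q$, where $c_q\in k$ is given, and $w_q$ is $f\otimes je$ or $e\otimes a_i$.
\end{itemize}
A linear functional on a subspace extends to the whole space. So a suitable $\lambda$ exists if and only if, for all choices of $v_r\in V$ and $t_q\in k$,
\[
\sum_r\Phi_r(v_r)+\sum_qt_qw_q=0\quad\Longrightarrow\quad\sum_r\psi_r(v_r)+\sum_qt_qc_q=0.
\]
This is a universal formula in $(j,a)$, and it does not depend on $(V,\sigma)$.

Take its conjunction with the quantifier-free conditions above, and quantify existentially over $j$. The disjunction of the resulting formulas over all $(E_0,\gamma,\mu_1,\dots,\mu_m)$ is the required $\theta^*(y)$.
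\end{proof}

\end{document}
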